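\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathscr{P}}
\def\Q{\mathscr{Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title{The order of magnitude in the extremal problem for GCDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subset[X,2X]$ and $B\subset[Y,2Y]$ be sets of integers with $\gcd(a,b)\geq D$ for a proportion $\delta$ of all pairs. Green and Walker proved that $|A||B|\ll_\eps\delta^{-2-\eps}XY/D^2$. We determine the optimal dependence on $\delta$ up to an absolute constant factor. It is given by an optimised Euler product, of size $\delta^{-2}\exp\big((4\sqrt2+o(1))\sqrt{\ell\log\log\ell/\log\ell}\big)$, where $\ell=\log(1/\delta)$. In particular the factor $\delta^{-\eps}$ can be reduced but not removed.
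\end{abstract}
\maketitle

\section{Introduction and proof strategy}

Let $X,Y,D\in[1,\infty)$ with $D\leq\min(X,Y)$, and let $\delta\in(0,1]$. Write $M(X,Y,D,\delta)$ for the largest value of $|A||B|$ over all sets of integers $A\subset[X,2X]$, $B\subset[Y,2Y]$ such that $\gcd(a,b)\geq D$ for at least $\delta|A||B|$ pairs $(a,b)\in A\times B$. Green and Walker \cite{gw} showed that for every $\eps>0$ there is $c(\eps)$ with
\begin{equation}\label{gw-bound}
M(X,Y,D,\delta)\leq c(\eps)\,\delta^{-2-\eps}\frac{XY}{D^2},
\end{equation}
and they gave examples with $|A||B|\gg\delta^{-2}XY/D^2$. We close the gap between these bounds.

For $\eps\in(0,1]$ put $q=2+\eps$, and let $r=q/(q-1)$ be the conjugate index. For a prime $p$, define
\[ K_p(x,y):=\sum_{i,j\in\Z}p^{-|i-j|/q}x_iy_j,\qquad \kappa_p:=\sup_{\|x\|_r=\|y\|_r=1}K_p(x,y), \]
the norms being those of $\ell^r(\Z)$. Finally, set
\[ C(\eps):=\eps^6\prod_{p\leq e^{1/\eps}}\kappa_p^{\,q},\qquad F(\delta):=\inf_{0<\eps\leq1}C(\eps)\delta^{-2-\eps}. \]
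Here is our main result. All implied constants in the paper are absolute.

\begin{theorem}\label{main}
For all $X,Y,D,\delta$ as above,
\[ M(X,Y,D,\delta)\ll F(\delta)\frac{XY}{D^2}. \]
If $D$, $X/D$ and $Y/D$ are sufficiently large in terms of $\delta$, then
\[ M(X,Y,D,\delta)\asymp F(\delta)\frac{XY}{D^2}, \]
and when $X=Y$ this order is attained with $A=B$.
\end{theorem}

The sizes of $C$ and $F$ are as follows.

\begin{theorem}\label{size}
For small $\eps$ and $\delta$, and with $\ell=\log(1/\delta)$, we have
\[ \log C(\eps)=\frac{4\log\log(1/\eps)+O(1)}{\eps\log(1/\eps)},\qquad
F(\delta)=\delta^{-2}\exp\Bigg(4\sqrt{\frac{2\ell(\log\log\ell+O(1))}{\log\ell}}\Bigg). \]
\end{theorem}

Some remarks are in order.

\emph{1.} The factor $\delta^{-\eps}$ in \eqref{gw-bound} therefore cannot be replaced by a constant, or by any power of $\log(2/\delta)$. The proof also shows that, for $0<\eps\leq 1$, the best constant $c(\eps)$ in \eqref{gw-bound} is $\asymp C(\eps)$.

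\emph{2.} The problem arose as a model for the central step in the proof of the Duffin--Schaeffer conjecture by Koukoulopoulos and Maynard \cite{km}. The method of \cite{gw} has since been carried back to that conjecture by Hauke, Vazquez Saez and Walker \cite{hvw}, and extended to three or more sets by Gou \cite{gou}. Gou also proves $M\leq c'(\eps)\delta^{-2}XY/D^{2-\eps}$, which is useful when $D$ is small in terms of $\delta$. As far as we know, \eqref{gw-bound} was the best bound of the shape $f(\delta)XY/D^2$.

\emph{3.} The exponential in Theorem \ref{size} is familiar from GCD sums. Building on work of Bondarenko and Seip \cite{bs1,bs2}, de la Bret\`eche and Tenenbaum \cite{bt} proved that
\[ \sup_{|\mathcal M|=N}\frac1N\sum_{m,n\in\mathcal M}\frac{\gcd(m,n)}{\sqrt{mn}}=\exp\Bigg((2\sqrt2+o(1))\sqrt{\frac{\log N\log\log\log N}{\log\log N}}\Bigg). \]
Our constant $4\sqrt2$ is twice theirs, and their extremal sets are the model for our examples. We do not use their theorem. Applied directly, it gives a loss that grows with $|A||B|$, whereas the loss here must depend on $\delta$ alone.

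\emph{4.} Some largeness hypothesis is needed for the lower bound; see Section \ref{sec-end}.
\medskip

\emph{Notation.} We write $v_p$ for the $p$-adic valuation. If $m/n$ is a positive fraction in lowest terms then $H(m/n):=mn$. We put $\lambda_p=p^{-1/q}$ and $\xi=\eps/q$, so that
\[ 2/q=1-\xi,\qquad 2/r=1+\xi,\qquad r\xi=2-r. \]
The number of primes dividing $n$ is $\omega(n)$, and $\omega_\Q(n)$ counts those lying in a set $\Q$.
\medskip

\emph{Strategy.} The upper bound is proved in the following more general form.

\begin{proposition}\label{upper}
Let $\eps,\delta\in(0,1]$ and $U,V>0$. Let $A,B$ be finite sets of positive rationals. Suppose that for at least $\delta|A||B|$ pairs $(a,b)\in A\times B$ we have $a/b=m/n$ in lowest terms with $m\leq U$ and $n\leq V$. Then $|A||B|\ll C(\eps)\delta^{-2-\eps}UV$.
\end{proposition}

As in \cite{km,gw}, we split the sets according to $p$-adic valuations and study an extremal configuration. Small primes then cost $\kappa_p$ each, and at each large prime the valuations concentrate at one value. Two further steps are needed to lose only a constant. We prove that an extremal configuration is spread out at all large primes jointly (Section \ref{sec-ext}). We then count its pairs by a Schur test in which three quantities are confined to unit intervals, each saving a factor $\eps$ (Section \ref{sec-count}). In the other direction we prove the following in Section \ref{sec-low}.

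\begin{proposition}\label{lower}
For every sufficiently small $\delta$ there is $\eps\in(0,1]$ such that
\[ M(X,Y,D,\delta)\gg C(\eps)\delta^{-2-\eps}\frac{XY}{D^2} \]
whenever $D$, $X/D$ and $Y/D$ are large enough in terms of $\delta$. If $X=Y$ one may take $A=B$. Likewise, for every sufficiently small $\eps$ there is a $\delta$ for which this holds.
\end{proposition}

The upper bound in Theorem \ref{main} is Proposition \ref{upper} with $U=2X/D$ and $V=2Y/D$. The lower bound is Proposition \ref{lower} when $\delta$ is small. For other $\delta$ we have $F(\delta)\ll1$, and the multiples of $\lceil D\rceil$ suffice.

Apart from the prime number theorem, we use three standard facts. The first is the sieve bound that for $x\geq z\geq2$ there are $O(x/\log z)$ integers up to $x$ with no prime factor $\leq z$ \cite[Chapter 3]{mv}. The second is Esseen's inequality: a real random variable $W$ lies in any given unit interval with probability $\ll\int_0^1|\E e^{i\tau W}|\,d\tau$. The third is the Berry--Esseen theorem: a sum of independent centred variables $W_j$, of total variance $\sigma^2$, has distribution function within $O(\sigma^{-3}\sum\E|W_j|^3)$ of the Gaussian one with that variance. For these two see \cite[Chapters III and V]{pet}.

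\section{Local norms on $\Z$}\label{sec-local}

From now on $\eps\leq\eps_0$, a sufficiently small absolute constant, and $o(1)$ refers to $\eps\to0$. This is harmless in Proposition \ref{upper}, since for $\eps\geq\eps_0$ we have $C(\eps)\asymp1$ and may apply the case $\eps=\eps_0$. Put
\[ L=\log(1/\eps),\qquad Z=\exp(\eps^{-9/10}),\qquad P=\exp(1/\eps), \]
and let $\P$ be the set of primes in $(Z,P]$. Define completely multiplicative functions $\eta,\nu$ by
\[ \eta(p)=\begin{cases}1-p^{-\xi},&p\leq P,\\ 1,&p>P,\end{cases}\qquad\nu(p)=\frac1{p\,\eta(p)}. \]
For $\Q\subset\P$ write $\nu(\Q)=\sum_{p\in\Q}\nu(p)$, and set $\Lambda=e^{2\nu(\P)}$. For $p\leq P$ we have $\lambda_p\asymp p^{-1/2}$, $\eta(p)\asymp\eps\log p$ and $\eta(p)\leq\frac25$. Hence $\nu(\P)\asymp\eps^{-1/10}$.

In this section we often write $\lambda$ for $\lambda_p$, and a \emph{unit vector} is a non-negative sequence with $\|x\|_r=1$. Since $\lambda\leq\frac45$ and $\|x\|_2\leq\|x\|_r$, the terms $i\neq j$ of $K_p(x,y)$ contribute at most $10\lambda\|x\|_r\|y\|_r$. Thus $1\leq\kappa_p\leq1+10\lambda$. The next lemma is taken from the proof of \cite[Lemma 2.1]{gw}.

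\begin{lemma}\label{peak}
If $x,y$ are unit vectors with $K_p(x,y)\geq1$, then $x_k^r,y_k^r\geq1-O(\lambda/\eps)$ for some $k$.
\end{lemma}
\begin{proof}
Let $x_ky_k$ be maximal. By Cauchy--Schwarz,
\[ 1-10\lambda\leq\sum_ix_iy_i\leq(x_ky_k)^{1-r/2}\leq1-(1-r/2)(1-x_ky_k), \]
and $1-r/2\gg\eps$.
\end{proof}

Define $\kappa_p^*$ in the same way as $\kappa_p$, but with $x,y$ supported on $\{1,\dots,p\}$. The kernel $\lambda^{|i-j|}$ is positive definite, so both suprema may be taken over $x=y$. A unit vector on $\{1,\dots,p\}$ with $K_p(x,x)=\kappa_p^*$ will be called a \emph{maximiser}, and $1-\max_ix_i^r$ is its \emph{defect}.

Cut $\Z$ into blocks of length $p$, with a random offset. For unit vectors $x,y$, the pairs $i,j$ in a common block contribute at most $\kappa_p^*$ to $K_p(x,y)$, by Cauchy--Schwarz and $r\leq2$. A given pair is separated with probability at most $|i-j|/p$. So $\kappa_p^*\leq\kappa_p\leq\kappa_p^*+O(\lambda/p)$, and
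\begin{equation}\label{star}
\kappa^*:=\prod_{p\leq P}\kappa_p^*\asymp\prod_{p\leq P}\kappa_p.
\end{equation}

\begin{lemma}\label{local}
Let $p\leq P$, and suppose that $u:=\log(p\eps^2)$ exceeds a large absolute constant. Then $\kappa_p-1$ and $\kappa_p^*-1$ are both $\asymp1/(p\eps u)$, and more precisely both are
\[ \frac4{p\eps u}\Big(1+O\Big(\frac{\log u}u+\eps\log p\Big)\Big). \]
Every maximiser has defect $\asymp1/(p\eps^2u^2)$. Moreover,
\begin{equation}\label{Lambda}
\Lambda\ll\prod_{p\in\P}\kappa_p.
\end{equation}
\end{lemma}
\begin{proof}
Let $x$ be a unit vector with $K_p(x,x)\geq1$. Translate it so that its largest entry is $x_0$, and put $\gamma=1-x_0^r$. Lemma \ref{peak} gives $\gamma\ll e^{-u/2}$. We have $x_0^2\leq1-\gamma$ and $\sum_{i\neq0}x_i^2\leq\gamma^{1+\xi}$. Applying Cauchy--Schwarz to $\sum_{i\neq0}\lambda^{|i|}x_i$, we get
\begin{equation}\label{local-up}
0\leq K_p(x,x)-1\leq-\gamma(1-\gamma^\xi)+2\sqrt2\,\lambda\sqrt\gamma\,\big(1+O(e^{-u/4})\big).
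\end{equation}
As $1-\gamma^\xi\gg\eps u$, this forces $\gamma\ll1/(p\eps^2u^2)$. In particular $\gamma\leq e^{-u}$, so $1-\gamma^\xi\geq1-e^{-\xi u}$. Maximising the resulting quadratic in $\sqrt\gamma$ gives
\[ \kappa_p-1\leq\frac{2\lambda^2(1+O(e^{-u/4}))}{1-e^{-\xi u}}. \]
Since $\lambda^2=p^{\xi-1}$, this is the required upper bound.

For the lower bound, let $\beta\in(0,1]$ be such that $g:=1/(p\beta^q)\leq\frac12$, and test with the vector $(g^{1/r},(1-2g)^{1/r},g^{1/r})$. We have $\lambda g^{1/r}=\beta g$, and so
\begin{equation}\label{local-low}
\kappa_p^*-1\geq(1-2g)^{1+\xi}-1+2g^{1+\xi}+4\beta g(1-2g)\geq2g\big(2\beta(1-2g)-\xi-(1-g^\xi)\big).
\end{equation}
Take $\beta=\xi u$. Then $g\asymp e^{-u}u^{-2}$, so $1-g^\xi\leq\xi(u+O(\log u))$. Also $2g\beta\geq2/(p\beta)\geq4/(p\eps u)$, and the lower bound follows. For a maximiser, \eqref{local-up} now gives $\lambda\sqrt\gamma\gg1/(p\eps u)$, which is the lower bound on the defect.

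Finally, for $p\in\P$ take $\beta=\eta(p)\gg\eps^{1/10}$ in \eqref{local-low}. Now $1/p\leq g\leq\eps$, so $1-g^\xi\leq\beta$, and $g\beta\geq\nu(p)$. Hence $\log\kappa_p\geq2\nu(p)(1-O(\eps^{9/10}))$. Summing over $p$ gives \eqref{Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
The primes $p\ll\eps^{-2}$ contribute $O(\sum\lambda_p)=O(1/(\eps L))$ to $\sum_{p\leq P}\log\kappa_p$. For the others we use Lemma \ref{local} and the prime number theorem. The error terms again contribute $O(1/(\eps L))$, and so
\[ \sum_{p\leq P}\log\kappa_p=\frac4\eps\int_1^{1/\eps-2L}\frac{du}{u(u+2L)}+O\Big(\frac1{\eps L}\Big)=\frac{2\log L+O(1)}{\eps L}. \]
This gives the estimate for $C(\eps)$. If $\ell^{-1/2}/\log\ell\leq\eps\leq\ell^{-1/2}\log\ell$, it follows that
\[ \eps\ell+\log C(\eps)=\eps\ell+\frac{8\log\log\ell+O(1)}{\eps\log\ell}, \]
and the infimum of this is as stated. For all other $\eps\in(0,1]$ the left-hand side is $\gg\sqrt\ell$, which is larger.
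\end{proof}

\section{Properties of an extremal configuration}\label{sec-ext}

A \emph{configuration} consists of non-empty finite sets $A,B$ of positive rationals and numbers $U,V>0$. Its \emph{edges} are the pairs $(a,b)$ counted in Proposition \ref{upper}. If $\Omega$ is the set of edges, the \emph{quality} of the configuration is
\[ \frac{|\Omega|}{(UV)^{1/q}(|A||B|)^{1/r}}. \]
When $|\Omega|=\delta|A||B|$, the $q$th power of the quality is $\delta^q|A||B|/UV$. We must show that this is $O(C(\eps))$.

For $A'\subset A$ write $\|A'\|=(|A'|/|A|)^{1/r}$, and similarly for subsets of $B$. Suppose that $v_p=i$ on $A'$ and $v_p=j$ on $B'$. Dividing these sets by $p^i$ and $p^j$ turns the edges between them into those of a configuration not involving $p$, in which $UV$ is replaced by $UVp^{-|i-j|}$. Summing over $i$ and $j$, we see that allowing one more prime $p$ multiplies the supremum of the quality by at most $\kappa_p$.

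We apply this to each $p\leq Z$. By \eqref{Lambda}, it then suffices to show that
\begin{equation}\label{goal}
\delta^q|A||B|\ll\eps^6\Lambda^2UV
\end{equation}
for configurations involving only primes greater than $Z$. Fix an arbitrary bound on $|A|$ and $|B|$, and choose such a configuration of largest quality subject to this bound. One exists: we may take $U,V$ to be integers, and then the quality has only finitely many values $\geq1$. We keep this configuration until the end of Section \ref{sec-count}, with $\delta:=|\Omega|/|A||B|$. In these two sections all primes exceed $Z$.

Let $\mu$ be the uniform probability measure on $\Omega$. Suppose that, for each $p$ in a finite and possibly empty set $\mathscr S$, we have $v_p=i_p$ on $A'\subset A$ and $v_p=j_p$ on $B'\subset B$. Dividing out as above and using maximality gives
\begin{equation}\label{slice}
\mu(A'\times B')\leq\|A'\|\,\|B'\|\prod_{p\in\mathscr S}\lambda_p^{|i_p-j_p|}.
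\end{equation}
In particular, Lemma \ref{peak} applies to $x_i=\|\{a:v_p(a)=i\}\|$ and $y_j=\|\{b:v_p(b)=j\}\|$, and provides an index $k_p$. Dividing $A$ and $B$ by $\prod_pp^{k_p}$, we may assume that every $k_p$ is $0$. For a positive integer $d$ put
\[ A_d=\{a\in A:d\mid H(a)\},\qquad B_d=\{b\in B:d\mid H(b)\},\qquad z_d=\max(\|A_d\|,\|B_d\|). \]
Then $z_1=1$, and $z_d^r\ll Z^{-1/3}/\eps$ for $d>1$. So $z_d^r\leq\xi$ for $d>1$.

The next lemma says that $A$ and $B$ are spread, in the sense used in work on sunflowers \cite{alwz}.

\begin{lemma}\label{spread}
Let $t$ be the completely multiplicative function with $t(p)^{r-1}=400\lambda_p/\eta(p)$. Then $z_d\leq t(d)$ for all $d$.
\end{lemma}

Note that $t(p)^r=(400/\eta(p))^q/p$, so
\begin{equation}\label{t-size}
t(p)^r\leq\eps^{-1/4}/p\quad(p>Z),\qquad t(p)^r\ll1/p\quad(p>P).
\end{equation}

\begin{proof}
We use induction on $d$, and may assume that $d>1$ and $z:=z_d>0$. Let $\alpha=|A_d|/|A|$ and $\beta=|B_d|/|B|$. Call an edge \emph{mixed} if exactly one of $a\in A_d$, $b\in B_d$ holds. By \eqref{slice}, the mixed edges have measure at least
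\[ 1-\big((1-\alpha)(1-\beta)\big)^{1/r}-(\alpha\beta)^{1/r}\geq\frac{\alpha+\beta-\alpha\beta}r-(\alpha\beta)^{1/r}. \]
Since $\alpha,\beta\leq\xi$, the first term on the right is at least $\frac{\alpha+\beta}2(1+\xi)(1-\frac\xi2)\geq\frac{\alpha+\beta}2$. The second is at most $\frac{\alpha+\beta}2z^{2-r}$. So the mixed edges have measure at least $\frac12(z^r-z^2)$.

Now let $d'$ be a proper divisor of $d$, and consider the edges with $a\in A_d$ and $\gcd(H(b),d)=d'$. For $p\mid d/d'$ they satisfy $|v_p(a)|\geq v_p(d)$ and $|v_p(b)|=v_p(d')$. Summing \eqref{slice} over the possible valuations at these primes bounds their measure by $zz_{d'}\psi(d/d')$, where $\psi$ is completely multiplicative with $\psi(p)=6\lambda_p$. The same holds with $A$ and $B$ interchanged. By the inductive hypothesis,
\begin{equation}\label{recursion}
z^{r-1}-z\leq4\sum_{d'\mid d,\ d'\neq d}t(d')\psi(d/d').
\end{equation}

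Put $u_p=t(p)^{2-r}$. By \eqref{t-size} we have $u_p\leq p^{-\xi/2}$, so $1-u_p\geq\eta(p)/7$, and hence $\psi(p)/t(p)^{r-1}\leq(1-u_p)/8$. Therefore
\begin{align*}
\frac1{t(d)^{r-1}}\sum_{d'\mid d}t(d')\psi(d/d')&\leq\prod_{p^k\|d}\ \sum_{j=0}^ku_p^{k-j}\Big(\frac{1-u_p}8\Big)^j\\
&\leq\prod_{p^k\|d}\Big(\frac34u_p^k+\frac14\Big)\leq\frac34t(d)^{2-r}+\frac14.
\end{align*}
After removing the term $d'=d$, we find from \eqref{recursion} that $z^{r-1}-z\leq t(d)^{r-1}-t(d)$. The function $x^{r-1}-x$ is strictly increasing on $[0,\frac14]$, and this interval contains both $z$ and $t(d)$. So $z\leq t(d)$.
\end{proof}

For an edge $(a,b)$, let $h=h(a,b)$ be the product of the primes with $v_p(a)=v_p(b)\neq0$.

\begin{lemma}\label{good}
At least half of the edges are \emph{good}, meaning that
\begin{itemize}
\item[(i)] $H(a)$ and $H(b)$ are square-free;
\item[(ii)] $\sum_{p\mid H(a),\,p>P}p^{-\xi}$ is at most a suitable absolute constant, and likewise for $b$;
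\item[(iii)] $h^\xi\leq2\delta^{-\xi}$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{spread} and \eqref{t-size}, the proportion of $a\in A$ failing (i) is at most $\sum_pt(p)^{2r}=o(1)$. The sum in (ii) has average $\ll\sum_{p>P}p^{-1-\xi}\ll1$ over $A$, so we can arrange that at most $|A|/1000$ elements fail (ii). The same holds for $B$. By \eqref{slice}, a set of relative density $\alpha$ meets at most $\alpha^{1/2}|\Omega|$ edges. Thus (i) and (ii) hold for at least $\frac34|\Omega|$ edges.

Since $h$ divides $H(a)$ and $H(b)$, the $\mu$-average of $\omega(h)$ is at most $\sum_pt(p)^2\ll\eps^{-1/4}L$. So $\omega(h)\leq\eps^{-1/2}$ for all but $o(|\Omega|)$ edges. The number of edges with $\omega(h)\leq\eps^{-1/2}$ and $h>P/\delta$ is at most
\[ |A||B|\sum_{\substack{h>P/\delta\text{ square-free}\\ \omega(h)\leq\eps^{-1/2}}}t(h)^{2r}\ll|A||B|\exp(\eps^{-1/2}L)\frac\delta P=o(|\Omega|). \]
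As $P^\xi\leq2$, the lemma follows.
\end{proof}

\section{Completing the upper bound}\label{sec-count}

We now prove \eqref{goal}. For a good edge, write $a=ca_1/a_2$ and $b=cb_1/b_2$, where $c$ is the part of $a$ and $b$ supported on the primes dividing $h$, and the fractions $a_1/a_2$, $b_1/b_2$ are reduced. Put $a^*=a_1a_2$ and $b^*=b_1b_2$. Then
\[ H(a)=ha^*,\qquad H(b)=hb^*,\qquad m=a_1b_2,\qquad n=a_2b_1, \]
where $a/b=m/n$ in lowest terms. Given $a$, the edge is determined by $a^*$, $b_1$ and $b_2$. Define weights
\[ w(a,b)=h^{-\xi}\eta(a^*)\nu(b^*),\qquad w(b,a)=h^{-\xi}\eta(b^*)\nu(a^*). \]
(A weighted Cauchy--Schwarz argument over common divisors is also used for GCD sums in \cite{bs1}.) We have
\begin{equation}\label{weights}
\sqrt{w(a,b)w(b,a)}=\frac{h^{-\xi}}{\sqrt{mn}},\qquad\rho:=\sqrt{\frac{w(a,b)}{w(b,a)}}=\frac{a^*\eta(a^*)}{\eta(b^*)\sqrt{mn}}.
\end{equation}
A \emph{cell} is the set of good edges with prescribed values of $\lfloor\log m\rfloor$, $\lfloor\log n\rfloor$ and $\lfloor\log\rho\rfloor$. For $p\in\P$ put $\theta_p=\log(p\,\eta(p))\in[0,1/\eps]$. For $\Q\subset\P$ and $a\in A\cup B$, put
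\[ \eta_\Q(a)=\sum_{\substack{p\mid H(a)\\ p\in\Q}}\eta(p),\qquad\Delta(a)=\int_0^1\exp\Big(-\frac12\sum_{\substack{p\mid H(a)\\p\in\P}}\eta(p)(1-\cos\tau\theta_p)\Big)\,d\tau. \]

\begin{lemma}\label{row}
Let $\mathcal C$ be a cell, and let $\Q,\Q'\subset\P$. For each $a\in A$,
\[ \sum_{b:\,(a,b)\in\mathcal C}w(a,b)\,2^{\omega_\Q(a^*)-\omega_{\Q'}(b^*)}\ll\eps^2\Lambda\,\Delta(a)\exp\big(\eta_\Q(a)-\nu(\Q')\big). \]
The same holds with the roles of $a$ and $b$ interchanged.
\end{lemma}
\begin{proof}
We may assume that $a$ lies on a good edge. Give each divisor $a^*$ of $H(a)$ the mass $(H(a)/a^*)^{-\xi}\eta(a^*)2^{\omega_\Q(a^*)}$. By (i) and (ii), the total mass is
\[ \prod_{p\mid H(a),\,p>P}(1+p^{-\xi})\prod_{p\mid H(a),\,p\in\Q}(1+\eta(p))\ll e^{\eta_\Q(a)}. \]
After normalisation, the primes divide $a^*$ independently. For $p\in\P$ the probability $\alpha$ of this is $\eta(p)$ or $2\eta(p)/(1+\eta(p))$, so $\alpha(1-\alpha)\geq\eta(p)/2$. Also
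\[ |1-\alpha+\alpha e^{i\theta}|\leq\exp\big(-\alpha(1-\alpha)(1-\cos\theta)\big). \]
By Esseen's inequality, the divisors with $\log(a^*\eta(a^*))$ in any given interval of length $O(1)$ have total mass
\begin{equation}\label{remove}
\ll\Delta(a)e^{\eta_\Q(a)}.
\end{equation}

Next we factor $b_i=d_if_i$ for $i=1,2$, and give $b_i$ a type $j$ as follows.
\begin{itemize}
\item If $b_i=1$, then $d_i=1$ and $j=0$.
\item If $b_i$ has prime factors exceeding $P$, then $d_i$ is their product and $j=1$.
\item Otherwise $d_i$ is the largest prime factor of $b_i$, and $j\geq2$ is determined by $P^{1/j}<d_i\leq P^{1/(j-1)}$.
\end{itemize}
The type determines $\log\eta(d_i)$ up to $O(1)$. The sum of $\nu(d)$ over the possible $d$ of type $j$ in any interval $[y,ey]$ is $O(\beta_j)$, where $\beta_0=1$ and $\beta_j=j^2\eps$ for $j\geq1$. This is the sieve bound when $j=1$, and Chebyshev's bound when $j\geq2$.

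The cofactor $f_i$ is composed of primes in $\P\setminus\P_j$, where $\P_0=\P$, $\P_1=\emptyset$, and $\P_j=\P\cap(P^{1/(j-1)},P]$ for $j\geq2$. Hence, summing over the cofactors of type $j$,
\[ \sum_f\nu(f)2^{-\omega_{\Q'}(f)}\leq\exp\big(\nu(\P)-\tfrac12\nu(\Q')-\tfrac12\nu(\P_j)\big). \]
We have $\nu(\P_0)\gg\eps^{-1/10}$, and $\nu(\P_j)+1\gg j$ for every type $j\geq1$ that occurs. It follows that
\begin{equation}\label{add}
\sum_j\beta_j\sum_f\nu(f)2^{-\omega_{\Q'}(f)}\ll\eps\exp\big(\nu(\P)-\tfrac12\nu(\Q')\big).
\end{equation}

Now fix the types $j_1,j_2$ and the cofactors $f_1,f_2$. Then $\log\eta(b^*)$ is fixed up to $O(1)$. By \eqref{weights}, membership of $\mathcal C$ confines $\log(a^*\eta(a^*))$ to an interval of length $O(1)$. For each $a^*$, the conditions on $m$ and $n$ confine each of $d_1,d_2$ to an interval $[y,ey]$, so the sum of $\nu(d_1)\nu(d_2)$ is $O(\beta_{j_1}\beta_{j_2})$. We sum over $a^*$ using \eqref{remove}, and then over types and cofactors using \eqref{add} twice. This proves the bound, and the argument is symmetric in $a$ and $b$.
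\end{proof}

We would like to know that $\Delta(a)\ll\eps$. This can fail, but only when $H(a)$ has too few prime factors in certain sets, and we will see that such elements carry few edges. Let $k_0$ be a large absolute constant. For integers $k_0\leq k\leq1/\eps$, put
\[ \Q_k=\{p\in\P:\cos(k\eps\theta_p)\leq0\},\qquad\nu_k=\nu(\Q_k). \]
We claim that
\begin{equation}\label{nuk}
\nu_k\gg k^{1/20}.
\end{equation}
To see this, let $y=\eps^{-1}k^{-1/20}$. The primes with $\log p\in[y,2y]$ lie in $\P$ and have $\nu(p)\gg k^{1/20}/p$. As a function of $\log p$, the quantity $\theta_p$ has derivative between $1$ and $2$, and $k\eps y=k^{19/20}$ is large. So the condition $\cos(k\eps\theta_p)\leq0$ holds on a union of subintervals of $[y,2y]$, each of length at least $1$, of total length $\gg y$. By the prime number theorem the corresponding primes have $\sum1/p\gg1$. This proves \eqref{nuk}.

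Say that $a\in A\cup B$ is \emph{$k$-poor} if $\eta_{\Q_k}(a)\leq\nu_k/10$. The \emph{level} of a good edge is the largest $k$ for which one of its endpoints is $k$-poor. If there is no such $k$ the level is $0$, and we set $\nu_0=0$. If $p\in\Q_j$ and $j\eps\leq\tau\leq(j+1)\eps$, then $\cos\tau\theta_p\leq\sin1$. So the endpoints of an edge of level $k$ satisfy
\begin{equation}\label{Delta}
\Delta(a),\Delta(b)\ll(k+1)\eps+\eps\sum_{j>k,\ j\geq k_0}e^{-(1-\sin1)\nu_j/20}\ll(k+1)\eps.
\end{equation}

Consider a family $\mathcal F$ of good edges of level $k$. By Lemma \ref{row} with $\Q=\Q'=\emptyset$ and \eqref{Delta}, in each cell both the row sums $\sum_bw(a,b)$ and the column sums $\sum_aw(b,a)$ of $\mathcal F$ are $O((k+1)\eps^3\Lambda)$. When $k>0$ we can do better after splitting the edges into four families. Take first those for which $a$ is $k$-poor.
\begin{itemize}
\item For the family with $\omega_{\Q_k}(a^*)\geq\nu_k/2$, apply Lemma \ref{row} with $(\Q,\Q')=(\Q_k,\emptyset)$. The row bound improves by a factor $2^{-\nu_k/2}e^{\nu_k/10}\leq e^{-\nu_k/5}$.
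\item For the family with $\omega_{\Q_k}(a^*)<\nu_k/2$, apply the interchanged form with $(\Q,\Q')=(\emptyset,\Q_k)$. The column bound improves by a factor $2^{\nu_k/2}e^{-\nu_k}\leq e^{-\nu_k/5}$.
\end{itemize}
The remaining edges have $b$ $k$-poor, and are split symmetrically. Thus each family has row and column bounds $R,R'$, valid in all cells, with
\[ \sqrt{RR'}\ll(k+1)e^{-\nu_k/10}\eps^3\Lambda. \]

Fix $u=\lfloor\log m\rfloor$ and $v=\lfloor\log n\rfloor$, and sum over the edges of one family according to $s=\lfloor\log\rho\rfloor$. Since $\sqrt{w(a,b)w(b,a)}=w(a,b)/\rho=\rho\,w(b,a)$, we obtain
\[ \sum\sqrt{w(a,b)w(b,a)}\leq\sum_{s\in\Z}\min\big(e^{-s}R|A|,\ e^{s+1}R'|B|\big)\ll\sqrt{RR'|A||B|}. \]
By \eqref{nuk}, the sum over all levels and families is $O(\eps^3\Lambda\sqrt{|A||B|})$. By \eqref{weights} and (iii), each term is $\gg\delta^\xi e^{-(u+v)/2}$. Summing over $u\leq\log U$ and $v\leq\log V$, and using Lemma \ref{good}, we conclude that
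\[ \delta|A||B|\ll\delta^{-\xi}\eps^3\Lambda\sqrt{UV|A||B|}. \]
Since $2+2\xi\leq q$, this implies \eqref{goal}. Proposition \ref{upper} is proved.

\section{Constructing the examples}\label{sec-low}

In this section we prove Proposition \ref{lower}. A \emph{system} for $\eps$ is a choice of one maximiser for each prime $p\leq P$. If $x$ is the maximiser at $p$, then equality in H\"older's inequality gives
\[ \sum_j\lambda_p^{|i-j|}x_j=\kappa_p^*x_i^{r-1}\qquad(1\leq i\leq p). \]
So $\mu_p(i,j):=\lambda_p^{|i-j|}x_ix_j/\kappa_p^*$ is a symmetric probability measure on $\{1,\dots,p\}^2$ with marginals $\pi_p(i):=x_i^r$. The same equation shows that $\pi_p(i)>0$ and
\begin{equation}\label{lipschitz}
|\log\pi_p(i)-\log\pi_p(j)|\leq|i-j|\log p.
\end{equation}

Let $(a,b)$ be the random pair of $P$-smooth integers for which the pairs $(v_p(a),v_p(b))$ are independent with laws $\mu_p$. Write $\mu$ for its law and $\pi$ for the law of $a$. Put $S(a)=-\log\pi(a)$ and
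\begin{equation}\label{iota}
\iota(a,b):=\log\frac{\mu(a,b)}{\pi(a)\pi(b)}=\frac{S(a)+S(b)-\log H(a/b)}q-\log\kappa^*.
\end{equation}
Then $I:=\E\iota=\sum_{p\leq P}I_p$, where $I_p$ is the mutual information of the two coordinates under $\mu_p$. In particular $0\leq I_p\leq\log p\leq1/\eps$.

\begin{lemma}\label{window}
There is an absolute constant $C_0$ with the following property. For any system there are a set $A_0$ and a number $\iota_0$ such that $|\iota_0-I|\leq C_0/\eps$ and
\[ \mu\big(a,b\in A_0,\ \iota_0\leq\iota(a,b)\leq\iota_0+1\big)\gg\eps\,\pi(A_0)>0. \]
\end{lemma}
\begin{proof}
Let $\gamma_p$ be the defect at $p$. By \eqref{lipschitz} and Lemma \ref{local},
\[ \frac1p\ll\gamma_p\ll\frac1{p\eps^2}\quad(p\leq P),\qquad\gamma_p\asymp\frac1{p\eps^2\log^2p}\quad(\eps^{-3}\leq p\leq P). \]
Let $W_1,W_2,W_3$ be the variables $S(a)$, $S(a)-S(b)$ and $\log H(a/b)$, each with its mean subtracted. Thus $q(\iota-I)=2W_1-W_2-W_3$. Each is a sum of independent terms, one for each prime. Write $W_i=W_i'+W_i''$, where $W_i'$ collects the primes $p\leq Z$ and $W_i''$ those in $\P$.

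For $k\neq0$ we have $\sum_ix_ix_{i+k}\leq2\gamma_p^{1/2}$, since in each term one index avoids the largest entry. So $\E|v_p(a)-v_p(b)|^2\ll\lambda_p\gamma_p^{1/2}$. By \eqref{lipschitz}, the primes up to $y\leq P$ therefore contribute $O(\eps^{-1}(L^2+\log y))$ to the variances of $W_2$ and $W_3$. Hence
\begin{equation}\label{steps}
\Var W_2',\ \Var W_3'\ll\eps^{-19/10},\qquad\Var W_2'',\ \Var W_3''\ll\eps^{-2}.
\end{equation}

Let $S_p=-\log\pi_p(v_p(a))$. For $k=2,3$ we have $\E S_p^k\ll\gamma_p\log^kp$. Indeed, the most likely valuation contributes $O(\gamma_p)$, the others of probability at least $p^{-2}$ contribute $O(\gamma_p\log^kp)$, and the rest contribute $O(p^{-1}\log^kp)$. If $p\geq\eps^{-3}$ then $\gamma_p\leq p^{-1/3}$. In that case $S_p\geq\frac13\log p$ with probability $\gamma_p$, and $S_p\leq2\gamma_p$ otherwise, so $\Var S_p\asymp1/(p\eps^2)$. Writing $\sigma^2=\Var W_1'$, we deduce that
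\[ \eps^{-2}L\ll\sigma^2\ll\eps^{-2}L^2,\qquad\Var W_1''\ll\eps^{-2}L\ll\sigma^2,\qquad\sum_{p\leq Z}\E S_p^3\ll\eps^{-29/10}. \]
By the Berry--Esseen theorem, the distribution function of $W_1'$ is within $O(\eps^{1/10})$ of a Gaussian one. Note that this error is $o(1/(\eps\sigma))$.

By Chebyshev's inequality there is an absolute constant $C_1$ such that, with probability at least $\frac12$, we have $|W_1''|\leq C_1\sigma$ and $|W_2''|,|W_3''|\leq C_1/\eps$. Condition on any such outcome at the primes in $\P$. Then $|W_1|\leq1/\eps$ with probability $\gg1/(\eps\sigma)$. By \eqref{steps}, the probability that $|W_2'|$ or $|W_3'|$ exceeds $1/\eps$ is $O(\eps^{1/10})$. So with probability $\gg1/(\eps\sigma)$ we have
\begin{equation}\label{event}
|W_1|\leq1/\eps,\qquad|W_2|,|W_3|\leq(C_1+1)/\eps.
\end{equation}

Let $C_0=C_1+2$ and $A_0=\{a:|S(a)-\E S|\leq C_0/\eps\}$. Conditioning on $W_1''$ shows that $\pi(A_0)\ll1/(\eps\sigma)$. On the event \eqref{event} we have $a,b\in A_0$ and $|\iota-I|\leq C_0/\eps$. The pigeonhole principle now provides $\iota_0$.
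\end{proof}

We next match $\eps$ to $\delta$. For a system, put $\Psi=I+(C_0+2)/\eps$.

\begin{lemma}\label{match}
If $\ell=\log(1/\delta)$ is sufficiently large, then some $\eps\leq\eps_0$ has a system with $\ell\leq\Psi\leq\ell+1/\eps$.
\end{lemma}
\begin{proof}
Let $\eps$ be the infimum of those $\eps'\leq\eps_0$ that have a system with $\Psi\leq\ell$. This set contains $\eps_0$ when $\ell$ is large, and $\eps\geq1/\ell$. A limit of maximisers is a maximiser for the limiting parameter, and $I_p$ varies continuously. Approaching $\eps$ from above gives a system for $\eps$ with $\Psi\leq\ell+1/\eps$, where the extra $1/\eps$ allows for the possibility that $P$ is prime. Approaching from below gives one with $\Psi\geq\ell$. Pass from the first system to the second one prime at a time. Each step changes $\Psi$ by at most $1/\eps$, so some system along the way is as required.
\end{proof}

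Given small $\delta$, take $\eps$ and a system from Lemma \ref{match}. If instead $\eps$ is given, take any system and define $\delta=e^{-\Psi}$. In both cases Lemma \ref{window} gives $A_0$ and $\iota_0$ with
\begin{equation}\label{iota0}
\ell-O(1/\eps)\leq\iota_0\leq\ell-1/\eps.
\end{equation}

We now replace each $a\in A_0$ by a cluster of fractions, whose size is proportional to $\pi(a)$. The use of both numerators and denominators is borrowed from Chow's example \cite[Section 15]{km}. Let $c_0$ be a small absolute constant, and put
\[ k=\Big\lfloor\frac{c_0\,\eps\,e^{-\iota_0}}{\delta\,\pi(A_0)}\Big\rfloor. \]
By \eqref{iota0} we have $k\geq1$. Choose $T_0>\max(P,k)$ such that $[T_0,1.1T_0]$ contains distinct primes $p_1,\dots,p_k$. Let $\Pi$ be the product of these and of all primes up to $P$, so that $\varphi(\Pi)/\Pi\asymp\eps$. Let $T$ be large in terms of all the data so far.

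Write $x\approx x_0$ to mean $x_0\leq x\leq1.1x_0$. For $R\geq T$, let $\mathcal A(R)$ be the set of fractions $p_iax/y$, where $1\leq i\leq k$, $a\in A_0$, and $x,y$ are integers with
\[ \gcd(x,y)=\gcd(xy,\Pi)=1,\qquad x\approx R\sqrt{\pi(a)/a},\qquad y\approx T\sqrt{\pi(a)a}. \]
These fractions are distinct. As $T$ is large, M\"obius inversion shows that each $a$ has $\asymp\eps^2RT\pi(a)$ pairs $(x,y)$. Hence
\begin{equation}\label{cluster}
|\mathcal A(R)|\asymp k\eps^2RT\pi(A_0),\qquad\mathcal A(R)\subset\frac{T_0R}T\Big[\frac1{1.1},\,1.21\Big].
\end{equation}

Consider the pairs $(p_iax/y,\,p_ibx'/y')\in\mathcal A(R)\times\mathcal A(R')$ with the same $i$ and with $\iota_0\leq\iota(a,b)\leq\iota_0+1$. For these, $\pi(a)\pi(b)\gg e^{-\iota_0}\mu(a,b)$. By Lemma \ref{window} their number is
\[ \gg k\eps^4RR'T^2\cdot e^{-\iota_0}\eps\,\pi(A_0). \]
If $c_0$ is small enough, this is at least $\delta|\mathcal A(R)||\mathcal A(R')|$. By \eqref{iota}, the ratio of the two members of such a pair has $H$-value at most
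\begin{equation}\label{height}
2RR'T^2\pi(a)\pi(b)H(a/b)\leq\frac{RR'T^2}{\Theta^2},\qquad\text{where }\Theta^2:=\tfrac12(\kappa^*e^{\iota_0})^q.
\end{equation}

Now take $R=\Theta X/(TD)$ and $R'=\Theta Y/(TD)$. These are at least $T$ when $X/D$ and $Y/D$ are large, and the bound in \eqref{height} becomes $XY/D^2$. The denominators $y$ are bounded in terms of $\delta$. So, when $D$ is large, they have a common multiple
\[ N\in\frac{T^2D}{T_0\Theta}\,[1.1,\,1.6]. \]
By \eqref{cluster}, $A=N\cdot\mathcal A(R)$ and $B=N\cdot\mathcal A(R')$ are sets of integers in $[X,2X]$ and $[Y,2Y]$, and $A=B$ if $X=Y$. At least $\delta|A||B|$ pairs $(a',b')\in A\times B$ satisfy
\[ \gcd(a',b')^2=\frac{a'b'}{H(a'/b')}\geq D^2. \]
Finally, by \eqref{cluster}, the choice of $k$, \eqref{star} and \eqref{iota0},
\[ |A||B|\asymp k^2\pi(A_0)^2\eps^4\Theta^2\frac{XY}{D^2}\gg\delta^{-2}\eps^6(\kappa^*)^qe^{\eps\iota_0}\frac{XY}{D^2}\gg C(\eps)\delta^{-2-\eps}\frac{XY}{D^2}. \]
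This proves Proposition \ref{lower}, and with it Theorem \ref{main}.

\section{Further results and remarks}\label{sec-end}

Proposition \ref{upper} makes no reference to dyadic intervals. So the upper bound of Theorem \ref{main} holds, with no further loss, for $A\subset[1,X]$ and $B\subset[1,Y]$. It also gives the following statement about least common multiples.

\begin{theorem}
Let $A\subset[X,\infty)$ and $B\subset[Y,\infty)$ be finite sets of positive integers, and suppose that $\operatorname{lcm}(a,b)\leq Q$ for at least $\delta|A||B|$ pairs. Then $|A||B|\ll F(\delta)Q^2/XY$. For every $\delta$, the factor $F(\delta)$ is best possible up to an absolute constant.
\end{theorem}
\begin{proof}
For these pairs $m=\operatorname{lcm}(a,b)/b\leq Q/Y$ and $n=\operatorname{lcm}(a,b)/a\leq Q/X$, so Proposition \ref{upper} applies. The extremal sets of Theorem \ref{main} satisfy the hypothesis with $Q=4XY/D$.
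\end{proof}

Finally, the lower bound in Theorem \ref{main} cannot hold for all values of the parameters. Trivially $M\leq4XY$. Also, an integer has at most $4XY/D^2$ partners in the other set, so $M\leq16\delta^{-2}(XY/D^2)^2$. Since $\delta^2F(\delta)\to\infty$ as $\delta\to0$, both $D$ and $XY/D^2$ must grow with $1/\delta$ if the order $F(\delta)XY/D^2$ is to be attained. We have not determined the order of $M$ when one of $D$, $X/D$, $Y/D$ is small in terms of $\delta$.

\end{document}
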